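\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\N}{\mathsf{N}_1}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\interv}[2]{[\![ #1 , #2 ]\!]}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The Narkiewicz constant of $p$-groups]{The Narkiewicz constant \\ of $p$-groups of rank at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Additive combinatorics, Baker-Schmidt theorem, Davenport constant, Narkiewicz constant, unique factorization, zero-sum sequence}
\subjclass[2020]{Primary 11B30; Secondary 11R27, 20K01}

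\begin{abstract}
Narkiewicz and \'Sliwa conjectured in 1982 that the maximal length of a zero-sum sequence with unique factorization over a finite abelian group is the sum of its invariant factors. This is known to be true in rank at most two, and false in general. Using the linear case of the Baker-Schmidt theorem, we prove the conjecture for all $p$-groups of rank at most four. For $p$-groups of arbitrary rank $r$, we show that the conjectured value is off by at most $r-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite abelian group, written additively. We write $G \simeq C_{n_1} \oplus \cdots \oplus C_{n_r}$ with $1<n_1 \mid \cdots \mid n_r$, and call $r$ the \emph{rank} of $G$. A \emph{sequence} $S=g_1\cdots g_\ell$ over $G$ has \emph{length} $|S|=\ell$ and \emph{sum} $\sigma(S)=g_1+\dots+g_\ell$. In this paper, terms are always told apart by their positions. Thus a subsequence $T \mid S$ is the same thing as a subset of $\{1,\dots,\ell\}$, and $ST^{-1}$ denotes its complement. A non-empty sequence is a \emph{minimal zero-sum sequence} if its sum is zero and no proper non-empty subsequence has sum zero.

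\medskip
Every zero-sum sequence over $G\setminus\{0\}$ can be partitioned into minimal zero-sum subsequences. When there is only one such partition, we say that the sequence has \emph{unique factorization}, and call the parts its \emph{factors}. The \emph{Narkiewicz constant} $\N(G)$ is the maximal length of a sequence with unique factorization.

\medskip
This invariant comes from number theory \cite{Nar}. Given a number field with class group $G$, let $F(x)$ count the non-zero principal ideals of norm at most $x$ whose generators factor uniquely into irreducible elements. Then (see Chapter $9$ in \cite{GHK}, as well as \cite{GGW})
\begin{equation}\label{eq:count}
F(x) \asymp x(\log x)^{-1+1/|G|}(\log\log x)^{\N(G)} \quad \text{as } x \to \infty.
\end{equation}

A closely related invariant is the \emph{Davenport constant} $\D(G)$, the least integer $\ell$ such that every sequence of length $\ell$ over $G$ has a non-empty zero-sum subsequence. It is also the maximal length of a minimal zero-sum sequence. One has
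\begin{equation}\label{eq:easy}
\max\{\D(G),\, n_1+\dots+n_r\} \le \N(G) \le \D(G)-1+\log_2|G|.
\end{equation}
Indeed, if $e_1,\dots,e_r$ is a basis of $G$ with $e_i$ of order $n_i$, then $e_1^{n_1}\cdots e_r^{n_r}$ has unique factorization. In the other direction, deleting one term from each factor destroys all non-empty zero-sum subsequences, and the product of the lengths of the factors is at most $|G|$ (see \cite{NS}). In $1982$, Narkiewicz and \'Sliwa \cite{NS} proposed the following.

\begin{conjecture}\label{conj}
For every non-trivial finite abelian group $G$, one has
$$\N(G)=n_1+\dots+n_r.$$
\end{conjecture}

The cyclic case is elementary, but rank two took thirty years. Following work of Gao, Geroldinger and Wang \cite{GGW}, the groups $C_p\oplus C_p$ were dealt with by Gao, Li and Peng \cite{GLP}, and the remaining ones by Gao, Peng and Zhong \cite{GPZ}.

\begin{theorem}\label{thm:ranktwo}
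Conjecture \ref{conj} holds for all groups of rank at most two.
\end{theorem}

In higher rank, the conjecture has been verified for special families only. These include the elementary $2$-groups and $3$-groups \cite{NS}, and some other groups whose invariant factors, with few exceptions, are very small \cite{NS,Gao}. Moreover, Wang \cite{Wang} recently showed that Conjecture \ref{conj} fails in general. By \eqref{eq:easy}, any group with $\D(G)>n_1+\dots+n_r$ is a counterexample. The following theorem of Olson \cite{Olson} and Kruyswijk (see \cite{vEB}) shows that this obstruction never occurs for $p$-groups.

\begin{theorem}\label{thm:Olson}
If $G$ is a finite abelian $p$-group, then $\D(G)=1+\sum_{i=1}^r(n_i-1)$.
\end{theorem}

This makes $p$-groups the natural setting for Conjecture \ref{conj}. Yet, to our knowledge, even the value of $\N(C_p^3)$ was not known for a general prime $p$.

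\section{New results and plan of the paper}

We settle the first two open ranks of Conjecture \ref{conj} for $p$-groups, with no restriction on the prime or on the exponent.

\begin{theorem}\label{thm:main}
Let $p$ be a prime. If $G\simeq C_{n_1}\oplus\dots\oplus C_{n_r}$ is a non-trivial finite abelian $p$-group of rank $r\le4$, then
$$\N(G)=n_1+\dots+n_r.$$
\end{theorem}

The proof does not rely on Theorem \ref{thm:ranktwo}. As a first consequence, the exponent in \eqref{eq:count} becomes explicit.

\begin{corollary}\label{cor:count}
For every number field whose class group is as in Theorem \ref{thm:main}, one has
$$F(x) \asymp x(\log x)^{-1+1/|G|}(\log\log x)^{n_1+\dots+n_r}.$$
\end{corollary}

Next, let $\mathsf{K}_1(G)$ be the maximum of $\sum_{i}1/\mathrm{ord}(g_i)$ over all sequences $g_1\cdots g_\ell$ with unique factorization. Gao and Wang \cite{GW} conjectured a formula for this invariant, which predicts that $\mathsf{K}_1(C_p^r)=r$. We confirm this prediction in ranks three and four.

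\begin{corollary}\label{cor:cross}
For every prime $p$ and every $1\le r\le4$, one has $\N(C_p^r)=rp$ and $\mathsf{K}_1(C_p^r)=r$.
\end{corollary}

We do not settle Conjecture \ref{conj} for $p$-groups of rank five or more. Our second main result shows that, for these groups, the possible error is bounded in terms of the rank alone, whereas \eqref{eq:easy} allows it to grow with $\log|G|$.

\begin{theorem}\label{thm:general}
Let $p$ be a prime. If $G\simeq C_{n_1}\oplus\dots\oplus C_{n_r}$ is a finite abelian $p$-group of rank $r\ge1$, then
$$n_1+\dots+n_r\le\N(G)\le n_1+\dots+n_r+r-1.$$
\end{theorem}

We rely on the Baker-Schmidt theorem, as does the method of Girard and Zotova \cite{GZ}, which goes back to Reiher \cite{Reiher}. When a sequence is too short for the Baker-Schmidt theorem to apply, they pad the system with auxiliary variables and shift its constant term (Lemma $3.2$ in \cite{GZ}). They then combine the resulting congruences until the unknown counts cancel out. Our group algebra computations can be read in a similar way, except that our auxiliary variables and shifts carry elements of $G$ instead of recording lengths. Unique factorization lets us evaluate many of the counts involved, and we compare them by linear algebra.

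\medskip
Three ideas are borrowed from other work. The upper bound in Lemma \ref{lem:rank} is a group algebra form of the lemma of Croot, Lev and Pach \cite{CLP}. The partial sums used in that lemma come from the proof that the lengths of the factors have product at most $|G|$ (see \cite{NS}). The homomorphisms of Lemma \ref{lem:zero} are of the kind used by van Emde Boas \cite{vEB} to locate the elements that are not subsums of a long zero-sum free sequence. Group algebras also appear in the rank two case \cite{GLP}.

\medskip
Section \ref{sec:BS} derives from the Baker-Schmidt theorem the identities and the inequality that we need. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm:general} in Section \ref{sec:general}. Section \ref{sec:end} records what else the method gives in higher rank.

\section{The Baker-Schmidt theorem and unique factorization}\label{sec:BS}

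For integers $a,b$, we write $\interv{a}{b}$ for the set of integers $x$ with $a\le x\le b$. From now on, $G$ is a finite abelian $p$-group of rank $r\ge1$, and
$$d=\D(G)-1=n_1+\dots+n_r-r.$$
We only need the Baker-Schmidt theorem (Theorem $2$ in \cite{BS}) for one equation of degree one, a case which is already in \cite{Olson}.

\begin{theorem}\label{thm:BS}
Let $h,g_1,\dots,g_\ell\in G$, where $\ell\ge d+1$. Then
$$\sum(-1)^{\varepsilon_1+\dots+\varepsilon_\ell}\equiv0 \pmod p,$$
where the sum runs over all $\varepsilon\in\{0,1\}^\ell$ such that $h+\varepsilon_1g_1+\dots+\varepsilon_\ell g_\ell=0$.
\end{theorem}

It is convenient to store these signed counts in the group algebra $R=\F_p[G]$, with basis $(X^g)_{g\in G}$. Let $\phi\colon R\to\F_p$ give the coefficient of $X^0$, and let $I$ be the ideal generated by all elements $1-X^g$. For a sequence $T=g_1\cdots g_\ell$, set
$$u(T)=(1-X^{g_1})\cdots(1-X^{g_\ell})\in I^{\ell}.$$
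Modulo $p$, the sum in Theorem \ref{thm:BS} is $\phi(X^hu(T))$, and adding an auxiliary variable with coefficient $x$ amounts to multiplying by $1-X^x$.

\begin{corollary}\label{cor:BS}
The following statements hold.
\begin{enumerate}[label=\alph*)]
\item One has $I^{d+1}=0$.
\item If $Q\in I^{d-1}$, then $x\mapsto\phi(Q(1-X^x))$ is a homomorphism from $G$ to $\F_p$.
\item For every integer $\alpha\ge0$, one has $\dim R/I^\alpha\le\binom{r+\alpha-1}{r}$.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{a)} By Theorem \ref{thm:BS}, all coefficients of $u(T)$ vanish when $|T|=d+1$.

\emph{b)} Use \emph{a)} and the identity $1-X^{x+y}=(1-X^x)+(1-X^y)-(1-X^x)(1-X^y)$.

\emph{c)} The algebra $R$ is generated by the $r$ elements $1-X^{e_i}$, which lie in $I$. Hence $R/I^\alpha$ is spanned by the monomials of degree less than $\alpha$ in these elements.
\end{proof}

Let us now fix a sequence $S$ over $G\setminus\{0\}$ with unique factorization, and let $U_1,\dots,U_m$ be its factors. Each of them has length at least two. We denote by $\cA_i$ the subspace of $R$ spanned by the elements $X^{\sigma(T)}$ with $T\mid U_i$. The next lemma is the only place where unique factorization is used.

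\begin{lemma}\label{lem:mult}
If $z_i\in\cA_i$ for every $i\in\interv{1}{m}$, then
\begin{equation}\label{eq:mult}
\phi(z_1\cdots z_m)=\phi(z_1)\cdots\phi(z_m).
\end{equation}
If $T$ and $T'$ are disjoint subsequences of $U_i$, then $X^{\sigma(T')}u(T)\in\cA_i$ and
\begin{equation}\label{eq:local}
\phi\big(X^{\sigma(T')}u(T)\big)=[\,T'\text{ is empty}\,]+(-1)^{|T|}\,[\,TT'=U_i\,],
\end{equation}
where a bracket equals $1$ if the statement inside is true, and $0$ otherwise.
\end{lemma}

\begin{proof}
A zero-sum subsequence of $S$ and its complement can both be partitioned into minimal zero-sum subsequences. By uniqueness, every zero-sum subsequence of $S$ is therefore a product of factors. So, given $T_i\mid U_i$ for all $i$, we have $\sigma(T_1)+\dots+\sigma(T_m)=0$ if and only if every $\sigma(T_i)$ is zero. This is \eqref{eq:mult} for monomials, and the general case follows by multilinearity.

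Expanding $X^{\sigma(T')}u(T)$ gives the sum of $(-1)^{|T''|}X^{\sigma(T'T'')}$ over all $T''\mid T$. As $U_i$ is minimal, $\sigma(T'T'')$ is zero exactly when $T'T''$ is empty or equal to $U_i$.
\end{proof}

In particular, $\phi(u(U_i))=1+(-1)^{|U_i|}$. We call $U_i$ \emph{singular} if this value is zero in $\F_p$, that is, if $|U_i|$ is odd or $p=2$. We number the factors so that the singular ones are $U_1,\dots,U_t$, and we set
$$P=\prod_{i=t+1}^m u(U_i) \qquad\text{and}\qquad s=d-|S|+t.$$
By \eqref{eq:mult}, we have $\phi(P)\ne0$. We call $s$ the \emph{slack} of $S$. It satisfies
\begin{equation}\label{eq:excess}
|S|-(n_1+\dots+n_r)=t-s-r,
\end{equation}
so that our task is to bound $t$ in terms of $r+s$.

\medskip
For every $i\in\interv{1}{t}$, choose two terms $g_i$ and $h_i$ of $U_i$, in different positions. For $J\subseteq\interv{1}{t}$, write $g_J=\sum_{i\in J}g_i$ and $h_J=\sum_{i\in J}h_i$. For $M\subseteq\interv{1}{t}$, set
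$$Q_M=P\,\prod_{i\in M}u\big(U_ig_i^{-1}h_i^{-1}\big)\prod_{i\in\interv{1}{t}\setminus M}u\big(U_ig_i^{-1}\big).$$
This is a product of $|S|-t-|M|$ elements of $I$, whence $Q_M\in I^{d-s-|M|}$.

\begin{lemma}\label{lem:counts}
For all $J,M\subseteq\interv{1}{t}$ and $J'\subseteq M$, one has
\begin{equation}\label{eq:counts}
\phi\big(Q_MX^{g_J+h_{J'}}\big)=
\begin{cases}
(-1)^{|J'|}\phi(P) & \text{if } J\cap M=J',\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Moreover, $s\ge0$, and $s$ is even when $p$ is odd.
\end{lemma}

\begin{proof}
We apply \eqref{eq:mult} and \eqref{eq:local}, keeping in mind that $(-1)^{|U_i|}=-1$ in $\F_p$ for $i\le t$. A singular factor with $i\notin M$ contributes $1$, whether or not $i\in J$. A factor with $i\in M$ contributes $1$ if $i$ lies in neither of $J$ and $J'$, contributes $-1$ if it lies in both, and contributes $0$ otherwise. This proves \eqref{eq:counts}.

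In particular $Q_\emptyset\ne0$, so $s\ge0$ by Corollary \ref{cor:BS} a). If $p$ is odd, then $d$ is even, and so is $|S|-t$ because $t$ is the number of factors of odd length.
\end{proof}

The following inequality is the main tool in both of our theorems.

\begin{lemma}\label{lem:rank}
Suppose that $t\ge1$. Let $k_1\in\interv{0}{|U_1|-1}$, and let $k_i\in\{0,1,|U_i|-1\}$ for every $i\in\interv{2}{t}$. If $\alpha,\beta\ge0$ are integers such that $\alpha+\beta=s+k_1+\dots+k_t+1$, then
$$\prod_{i=1}^t(k_i+1)\le\min\left\{|G|,\ \binom{r+\alpha-1}{r}+\binom{r+\beta-1}{r}\right\}.$$
\end{lemma}

\begin{proof}
For every $i\in\interv{1}{t}$, we first construct $c_i\in I^{|U_i|-1-k_i}$, and elements $x_{i,a},y_{i,a}\in G$ indexed by $a\in\interv{0}{k_i}$, such that
\begin{equation}\label{eq:diag}
c_iX^{x_{i,a}+y_{i,b}}\in\cA_i \qquad\text{and}\qquad \phi\big(c_iX^{x_{i,a}+y_{i,b}}\big)=\pm[\,a=b\,].
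\end{equation}
We require \eqref{eq:diag} for all pairs $(a,b)$ when $i\ge2$, but only for $a\ge b$ when $i=1$. Write $U_i=f_0f_1\cdots f_{\ell-1}$, and in all cases set $c_i=u(f_{k_i+1}\cdots f_{\ell-1})$.

\medskip
Suppose that $i\ge2$ and $k_i=1$. We take $x_{i,a}=af_0$ and $y_{i,b}=bf_1$. Then \eqref{eq:diag} follows from \eqref{eq:local}, applied with $T=f_2\cdots f_{\ell-1}$.

\medskip
In all other cases, we take $x_{i,a}=f_1+\dots+f_a$ and $y_{i,b}=-x_{i,b}$. If $a\ge b$, we apply \eqref{eq:local} with $T=f_{k_i+1}\cdots f_{\ell-1}$ and $T'=f_{b+1}\cdots f_a$. Since $TT'$ misses $f_0$, this gives \eqref{eq:diag}. The pairs with $a<b$ have to be considered only if $i\ge2$ and $k_i=\ell-1$. In that case $c_i=1$, and $x_{i,a}+y_{i,b}$ is the sum of the complement of $f_{a+1}\cdots f_b$ in $U_i$. This complement is proper and non-empty, so \eqref{eq:diag} holds again.

\medskip
Now set $Q=Pc_1\cdots c_t$, which lies in $I^{d-s-k_1-\dots-k_t}$, and consider the bilinear form $B(z,z')=\phi(Qzz')$ on $R$. We estimate its rank in two ways.

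\medskip
For $\mathbf a=(a_1,\dots,a_t)\in\prod_i\interv{0}{k_i}$, write $x_{\mathbf a}=\sum_ix_{i,a_i}$ and $y_{\mathbf a}=\sum_iy_{i,a_i}$. Whenever $a_1\ge b_1$, it follows from \eqref{eq:mult} and \eqref{eq:diag} that
$$B\big(X^{x_{\mathbf a}},X^{y_{\mathbf b}}\big)=\pm\phi(P)\,[\,\mathbf a=\mathbf b\,].$$
If the indices are ordered by their first coordinate, the square matrix with entries $B(X^{x_{\mathbf a}},X^{y_{\mathbf b}})$ is thus triangular with non-zero diagonal. Hence $B$ has rank at least $\prod_i(k_i+1)$.

\medskip
On the other hand, the rank of $B$ is at most $\dim R=|G|$. Furthermore, $QI^\alpha I^\beta\subseteq I^{d+1}=0$, so $B$ vanishes on $I^\alpha\times I^\beta$. Its rank is therefore at most $\dim R/I^\alpha+\dim R/I^\beta$, and Corollary \ref{cor:BS} c) completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and its corollaries}\label{sec:main}

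We keep the notation of Section \ref{sec:BS}. In rank four, Lemma \ref{lem:rank} will be strong enough as soon as $s\ge2$. We treat the two smaller values of the slack by means of auxiliary variables: one of them if $s=0$, and two if $s=1$.

\begin{lemma}\label{lem:zero}
Suppose that $s=0$. For every $i\in\interv{1}{t}$, there is a homomorphism $\psi_i\colon G\to\F_p$ such that $\psi_i(g_i)=\psi_i(h_i)=1$ and $\psi_i(g_j)=0$ for all $j\ne i$. In particular, $t\le r$.
\end{lemma}

\begin{proof}
Since $Q_{\{i\}}\in I^{d-1}$, Corollary \ref{cor:BS} b) shows that
$$\psi_i(x)=\phi(P)^{-1}\,\phi\big(Q_{\{i\}}(1-X^x)\big)$$
defines a homomorphism. Its values at $h_i$ and at the elements $g_j$ are read off from \eqref{eq:counts}. It follows that $g_1,\dots,g_t$ are linearly independent in $G/pG$, a vector space of dimension $r$.
\end{proof}

\begin{lemma}\label{lem:one}
If $s=1$ and $t\ge r+2$, then $r\ge5$.
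\end{lemma}

\begin{proof}
By Lemma \ref{lem:counts}, we have $p=2$, and hence $P=1$. Note that $1-X^{2v}=(1-X^v)^2\in I^2$ for every $v\in G$. Let $\mathcal K$ be the family of all $J\subseteq\interv{1}{t}$ such that $g_J\in2G$. Identifying subsets with their indicator vectors, we see $\mathcal K$ as a subspace of $\F_2^t$, of dimension at least $t-r\ge2$. Let $E$ be the union of the members of $\mathcal K$.

\medskip
We first show that $|E|\le r$. For every $i\in\interv{1}{t}$, we have $Q_{\{i\}}\in I^{d-2}$. By Corollary \ref{cor:BS} b), the symmetric map
$$B_i(x,y)=\phi\big(Q_{\{i\}}(1-X^x)(1-X^y)\big)$$
is additive in each variable. As we work in characteristic two, $\theta_i(x)=B_i(x,x)$ is additive as well. Thus $\theta=(\theta_1,\dots,\theta_t)$ induces a linear map from $G/2G$ to $\F_2^t$.

Let $J\in\mathcal K$, say $g_J=2v$. By \eqref{eq:counts},
$$\theta_i(v)=\phi\big(Q_{\{i\}}(1-X^{g_J})\big)=[\,i\in J\,].$$
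So the image of $\theta$ contains $\mathcal K$. For $j\ne k$, identity \eqref{eq:counts} also shows that $B_i(g_j,g_k)$ is the number of subsets of $\{j,k\}$ that do not contain $i$, reduced modulo $2$. This number is even. Hence, for every $j\in J$,
$$\theta_i(g_j)=B_i(g_j,g_J)=B_i(g_j,2v)=0.$$
So the kernel of $\theta$ contains the span of $(g_j)_{j\in E}$ in $G/2G$, which has dimension $|E|-\dim\mathcal K$. The rank-nullity theorem now gives $|E|\le r$.

\medskip
Assume for a contradiction that $r\le4$. If $J_1$ and $J_2$ are distinct non-empty members of $\mathcal K$, then
$$|J_1|+|J_2|+|J_1\triangle J_2|=2|J_1\cup J_2|\le8.$$
Therefore, some $J\in\mathcal K$ has one or two elements. We distinguish two cases.

\medskip
Suppose first that some non-empty $L\in\mathcal K$ is disjoint from $J$. Pick $j\in J$ and $l\in L$. Since $Q_{\{j,l\}}\in I^{d-3}$, the element
$$z=Q_{\{j,l\}}(1-X^{g_J})(1-X^{g_L})$$
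lies in $I^{d+1}=0$. Expand the last two factors and apply \eqref{eq:counts}. Only the monomial $X^0$ contributes, so that $\phi(z)=1$, a contradiction.

\medskip
Suppose now that there is no such $L$. Then the elements $g_k$ with $k\notin J$ are linearly independent in $G/2G$, and there are at least $t-2\ge r$ of them. It follows that they form a basis of $G/2G$, and that $J=\{i,j\}$ has two elements. Choose $L\subseteq\interv{1}{t}\setminus J$ such that $h_i+g_L\in2G$. As $g_i-g_j\in2G$ too, the element
$$z=Q_J\,(X^{g_i}-X^{g_j})(1-X^{h_i+g_L})$$
lies in $I^{d+1}=0$. Expand again and apply \eqref{eq:counts}. This time only the monomial $X^{g_i+g_L+h_i}$ contributes, so that $\phi(z)=1$, a contradiction.
\end{proof}

We can now prove our first main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is in \eqref{eq:easy}. If $S$ has unique factorization over $G$ and $e$ generates $C_p$, then $Se^p$ has unique factorization over $G\oplus C_p$. Hence $\N(G\oplus C_p)\ge\N(G)+p$, and it is enough to prove the upper bound when $r=4$.

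\medskip
Suppose that $S$ has unique factorization and that $|S|>n_1+\dots+n_4$. By \eqref{eq:excess}, we have $t\ge s+5$. Lemmas \ref{lem:zero} and \ref{lem:one} then give $s\ge2$.

\medskip
We claim that some singular factor has length at least four, or that two singular factors have length three. This is clear if $p$ is odd, since singular factors then have length at least three. Let $p=2$, so that all factors are singular, and suppose that the claim fails. Then all factors have length two, except possibly one of length three. Lemma \ref{lem:rank} with $k_i=|U_i|-1$ for all $i$ gives $\prod_i|U_i|\le|G|$. If there is no exceptional factor, this yields $|S|=2t\le2\log_2|G|$. If there is one, it yields $2^t<|G|$, so that $t+1\le\log_2|G|$ and $|S|=2t+1\le2\log_2|G|$. But $2\log_2n\le n$ whenever $n$ is a power of two, whence $|S|\le n_1+\dots+n_4$. This contradiction proves the claim.

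\medskip
We may thus renumber the singular factors so that $|U_1|\ge4$ or $|U_1|=|U_2|=3$. Set $(k_1,k_2)=(3,1)$ in the first case, and $(k_1,k_2)=(2,2)$ in the second. Set $k_i=1$ for $i\in\interv{3}{s+5}$, and $k_i=0$ for $i>s+5$. In both cases,
$$\sum_{i=1}^tk_i=s+7\qquad\text{and}\qquad\prod_{i=1}^t(k_i+1)\ge2^{s+6}.$$
Lemma \ref{lem:rank}, applied with $\alpha=\beta=s+4$, gives
\begin{equation}\label{eq:final}
2^{s+5}\le\binom{s+7}{4}.
\end{equation}
For $s=2$, this reads $128\le126$. When $s$ increases by one, the left-hand side doubles, while the right-hand side is multiplied by $(s+8)/(s+4)<2$. So \eqref{eq:final} fails for every $s\ge2$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:count} and \ref{cor:cross}]
The first corollary follows by inserting Theorem \ref{thm:main} into \eqref{eq:count}. For the second, every non-zero element of $C_p^r$ has order $p$, so that $\mathsf K_1(C_p^r)=\N(C_p^r)/p$.
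\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Here Lemma \ref{lem:rank} suffices on its own.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The lower bound is in \eqref{eq:easy}. Suppose that $S$ has unique factorization and that $|S|\ge n_1+\dots+n_r+r$. By \eqref{eq:excess}, we have $t\ge s+2r$. Set $k_i=1$ for $i\le s+2r$, and $k_i=0$ otherwise. We apply Lemma \ref{lem:rank} with $\alpha=s+r+1$ and $\beta=s+r$. Since $\binom{n}{r}\le2^{n-1}$ for every $n\ge1$, we obtain
$$2^{s+2r}\le\binom{s+2r}{r}+\binom{s+2r-1}{r}\le2^{s+2r-1}+2^{s+2r-2},$$
which is impossible.
\end{proof}

\section{Concluding remarks}\label{sec:end}

In the first rank left open by Theorem \ref{thm:main}, only two values remain possible.

\begin{corollary}
If $G$ is a finite abelian $p$-group of rank five, then
$$\N(G)\le n_1+\dots+n_5+1.$$
\end{corollary}

\begin{proof}
A longer sequence would satisfy $t\ge s+7$ by \eqref{eq:excess}, and $s\ge1$ by Lemma \ref{lem:zero}. Apply Lemma \ref{lem:rank} with $k_i=1$ for $i\le s+7$, with $k_i=0$ otherwise, and with $\alpha=\beta=s+4$. This gives $2^{s+6}\le\binom{s+8}{5}$, which is false for $s=1$. As $(s+9)/(s+4)\le2$, it is false for every $s\ge1$.
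\end{proof}

Lemma \ref{lem:zero} is valid in every rank. Together with \eqref{eq:excess} and Lemma \ref{lem:counts}, it shows that a counterexample to Conjecture \ref{conj} over a $p$-group of odd order must have at least $r+3$ factors of odd length. It also describes the sequences of the conjectured maximal length over $C_p^r$ that have the expected number of factors.

\begin{corollary}
Let $p$ be a prime, and let $S$ be a sequence of length $rp$ over $C_p^r=\F_p^r$. The following statements are equivalent.
\begin{enumerate}
\item[$(i)$] $S$ has unique factorization, with exactly $r$ factors.
\item[$(ii)$] $S$ is a product of zero-sum sequences $U_1,\dots,U_r$ of length $p$, and $\det(g_1,\dots,g_r)$ takes the same non-zero value for all choices of one term $g_i$ in each $U_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $(i)$. By \eqref{eq:excess}, we have $r\ge t=r+s$, so that $s=0$ and $t=r$. By Lemma \ref{lem:zero}, any choice of $g_1,\dots,g_r$ is a basis, and $\psi_i$ is the $i$-th coordinate in this basis. Since $h_i$ was arbitrary, every term of $U_i$ has $i$-th coordinate $1$. So changing the term chosen in $U_i$ does not change the determinant. Moreover, $\sigma(U_i)=0$ forces $p$ to divide $|U_i|$, and hence all factors have length $p$.

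Assume $(ii)$, and let $T_i\mid U_i$ be such that $\sigma(T_1)+\dots+\sigma(T_r)=0$. Let $J$ be the set of all $i$ with $0<|T_i|<p$, so that $\sum_{i\in J}\sigma(T_i)=0$. Replacing $g_i$ by $\sigma(T_i)$ for every $i\in J$ multiplies the determinant by $\prod_{i\in J}|T_i|$, which is non-zero in $\F_p$. The vectors $\sigma(T_i)$, $i\in J$, are thus linearly independent, and $J$ must be empty. Hence the zero-sum subsequences of $S$ are the products of some of the $U_i$, which gives $(i)$.
\end{proof}

To prove Conjecture \ref{conj} for all $p$-groups, one would have to show that $t\le r+s$ always holds. Our arguments give $t<2r+s$. They use only two terms of most factors, and we expect that closing the gap will require finer information on the long ones.

\end{document}
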